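\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\Omin}{\mathbb{O}_{\min,\C}}
\newcommand{\cL}{\mathcal{L}}
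\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\DIM}{DIM}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Sharp multiplicity bounds in restricting\\ minimal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Borel orbits on the associated varieties of small representations
of real simple Lie groups, and settle Kobayashi's multiplicity-one conjecture
for minimal representations. The tensor product of two minimal
representations is multiplicity-free. So is the restriction to a symmetric
subgroup, unless the group is non-Hermitian and the symmetric space is
non-compactly causal, in which case the maximal multiplicity is exactly two.
For any irreducible representation attached to the complex minimal nilpotent
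orbit, we bound the multiplicities by twice the multiplicity of the
associated cycle.
\end{abstract}

\section{Statement of main results}
\label{sec:intro}

This article takes up the work of Kobayashi \cite{K22} on the restriction of
the smallest infinite-dimensional representations of a simple Lie group to
symmetric subgroups. It was shown there that the multiplicities are bounded.
Our aim is to find the bound.

Throughout, $G$ is a connected non-compact simple Lie group with finite
center whose complexified Lie algebra $\fg_\C$ is simple. A \emph{symmetric
pair} $(G,G')$ is given by an involution $\sigma$ of $G$ and an open subgroup
$G'$ of $G^\sigma$. For a real reductive group $H$, let $\Irr(H)$ be the set
of classes of irreducible admissible smooth Fr\'echet representations of
moderate growth \cite[Chap.~11]{Wa}. For $\Pi,\Pi_1,\Pi_2\in\Irr(G)$ we put
\begin{align*}
m(\Pi|_{G'})&:=\sup_{\pi\in\Irr(G')}\dim\Hom_{G'}(\Pi|_{G'},\pi),\\
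m(\Pi_1\otimes\Pi_2)&:=\sup_{\pi\in\Irr(G)}\dim\Hom_{G}(\Pi_1\otimes\Pi_2,\pi),
\end{align*}
where all homomorphisms are continuous.

Let $\Omin\subset\fg_\C$ be the minimal non-zero nilpotent orbit, and
$2n(\fg_\C)$ its dimension. The Gelfand--Kirillov dimension $\DIM(\Pi)$ of an
infinite-dimensional $\Pi\in\Irr(G)$ is at least $n(\fg_\C)$. Equality holds
for the \emph{minimal representations}, which are defined for $\fg_\C$ not of
type $A$ as those whose annihilator is the Joseph ideal. The following is our
starting point.

\begin{fact}[{\cite[Thms.~3 and 4]{K22}}]
\label{fact:K}
If $\Pi,\Pi_1,\Pi_2\in\Irr(G)$ have Gelfand--Kirillov dimension $n(\fg_\C)$,
then $m(\Pi|_{G'})<\infty$ for all symmetric pairs $(G,G')$, and
$m(\Pi_1\otimes\Pi_2)<\infty$.
\end{fact}

Kobayashi conjectured that both numbers equal $1$ for minimal representations
\cite[Conj.~12]{K22}. It turns out that the answer is governed by a causal
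structure on $G/G'$.

Take a Cartan involution $\theta$ commuting with $\sigma$. We write
$\fg=\fk+\fp$ for the Cartan decomposition, $K=G^\theta$, $K'=K\cap G'$, and
\[
\fk=\fk'+\fk'',\qquad \fp=\fp'+\fp''
\]
for the decompositions into the $+1$ and $-1$ eigenspaces of $\sigma$. The
identity components of $G'$ and $K'$ are denoted by $G'_0$ and $K'_0$.

\begin{definition}
The pair $(G,G')$ is \emph{non-compactly causal} if $K'$ fixes a non-zero
vector of $\fp''$ (see \cite{HO, MNO}). We set
\[
\varepsilon(G,G'):=
\begin{cases}
2&\text{if $(G,G')$ is non-compactly causal and}\\
 &\quad\text{$\fg$ is not of Hermitian type},\\
1&\text{otherwise.}
\end{cases}
\]
\end{definition}

Let $d(\Pi)$ be the sum of the multiplicities in the associated cycle of
$\Pi$ (see Section~\ref{subsec:AV}). Our first result makes the bound for the
restriction in Fact~\ref{fact:K} explicit.

\begin{theorem}
\label{thm:bound}
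If $\Pi\in\Irr(G)$ has Gelfand--Kirillov dimension $n(\fg_\C)$, then for
every symmetric pair $(G,G')$,
\[
m(\Pi|_{G'})\le\varepsilon(G,G'_0)\,d(\Pi)\le 2\,d(\Pi).
\]
\end{theorem}

A minimal representation has $d(\Pi)=1$. In this case we obtain the exact
value, whether or not $G'$ is connected.

\begin{theorem}
\label{thm:min}
Let $\Pi$ be a minimal representation of $G$. Then for every symmetric pair
$(G,G')$,
\[
m(\Pi|_{G'})=\varepsilon(G,G').
\]
If $\varepsilon(G,G')=2$, then multiplicity two is attained by uncountably
many $\pi\in\Irr(G')$.
\end{theorem}

\begin{theorem}
\label{thm:tensor}
If $\Pi_1$ and $\Pi_2$ are minimal representations of $G$, then
$m(\Pi_1\otimes\Pi_2)=1$.
\end{theorem}

Thus the conjecture is true for tensor products, and Theorem~\ref{thm:min}
determines all the restrictions for which it fails. The classification of
non-compactly causal symmetric spaces (\cite[Chap.~3]{HO},
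\cite[Sect.~4.4]{MNO}), together with Fact~\ref{fact:min} below, shows that
if $G$ has a minimal representation, then $\varepsilon(G,G'_0)=2$ exactly for
the following pairs, up to isomorphism:
\begin{equation}
\label{eqn:list}
\begin{array}{lll}
\fg&\fg'&\\ \hline
\so(p,q)&\so(p-1,1)\oplus\so(1,q-1)& p\ge q\ge3,\ p\ge4,\\
&& \text{$p+q$ even or $q=3$}\\
\so(n,n)&\so(n,\C)& n\ge4\\
\fe_{6(6)}&\syp(2,2)&\\
\fe_{7(7)}&\su^*(8)&
\end{array}
\end{equation}
For all other pairs the conjecture holds.

\begin{example}
Let $G=SO_0(n,n)$ with $n\ge4$, and let $\Pi$ be its minimal representation.
The connected subgroup $G'=SO(n,\C)$ is the whole fixed point group of an
involution of $G$, and $m(\Pi|_{G'})=2$. So the conjecture fails even if one
insists that $G'=G^\sigma$. In particular, the constant $2$ in
Theorem~\ref{thm:bound} cannot be lowered.
\end{example}

\begin{remark}
\label{rem:unitary}
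(1) We prove the upper bounds for homomorphisms of the underlying
Harish-Chandra modules, with no continuity assumption. The operators that
give multiplicity two are continuous.

(2) For unitary representations, the multiplicity of $\pi$ in the direct
integral decomposition is, almost everywhere, at most the dimension of the
space of continuous homomorphisms between the smooth vectors
\cite[Sect.~1]{K23}. Hence our upper bounds also hold for unitary branching
laws. Since minimal representations are unitarizable, the same inequality
gives $m\ge1$ in Theorems~\ref{thm:min} and~\ref{thm:tensor}. We do not
compute the direct integral decomposition for the pairs \eqref{eqn:list}.
\end{remark}

Section~\ref{sec:back} reviews earlier work and the facts that we use.
Section~\ref{sec:geom} contains the geometric part of the argument, and
Section~\ref{sec:proof} the proofs of Theorems~\ref{thm:bound},
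\ref{thm:min} and~\ref{thm:tensor}.

\section{Background and motivation}
\label{sec:back}

\subsection{Bounded multiplicity and multiplicity one}

Fact~\ref{fact:K} was deduced in \cite{K22} from a criterion of Kitagawa
\cite{Ki}: the multiplicities are bounded if the complexified subgroup acts
coisotropically on the associated variety of the annihilator. Kitagawa's
estimate involves an unspecified constant, and does not yield multiplicity
one. Boundedness was later extended by Kobayashi \cite{K23} and Okuda
\cite{Ok} to representations attached to real minimal orbits. Those with
$\DIM(\Pi)>n(\fg_\C)$ are not treated here.

Multiplicity one was known in several cases. For $G'=K$ it is part of the
description of the $K$-types \cite{V81, GS}. For unitary highest weight
modules of scalar type, the unitary restrictions to symmetric subgroups and
the unitary tensor products are multiplicity-free
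\cite[Thms.~A and C]{K08}. Explicit discretely decomposable branching laws of
minimal representations are found in \cite{KOr, MO}, among others.

The closest precedent for multiplicity two is the work of
Kobayashi--{\O}rsted--Pevzner \cite{KOP} on the smallest unitary degenerate
principal series of $SL(n,\R)$. Their restriction to $SO(p,q)$ has continuous
spectrum of multiplicity two. The pair $(SL(n,\R),SO(p,q))$ with $pq\ne0$ is
non-compactly causal, so this agrees with Theorem~\ref{thm:bound}. It was not
a counterexample to the conjecture, which excludes type $A$.

We work with the associated variety of $\Pi$ in $\fp_\C$ rather than with
that of its annihilator. The use of an open Borel orbit to bound
multiplicities by the rank of a module is well known; see \cite{Ki14} for an
application to branching laws. Here an open orbit need not exist, and a
$K'$-type may occur infinitely often. We show that a single element of the
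center of $U(\fg'_\C)$ accounts for this.

\subsection{Associated varieties}
\label{subsec:AV}

Let $\langle\,,\rangle$ be a positive multiple of the Killing form, by which
we identify $\fp_\C$ with its dual. For a reductive subalgebra
$\fs\subset\fg$ on which the form is non-degenerate, $C_\fs$ denotes the
corresponding Casimir element. We put $C':=C_{\fg'}$.

Let $V$ be the $(\fg,K)$-module of $\Pi\in\Irr(G)$. For a $K$-stable good
filtration $(F_nV)$, the graded module $\gr V$ is finitely generated over
$S(\fp_\C)=\C[\fp_\C]$. Its support $\AV(V)$, and its length at the generic
point of each component of $\AV(V)$, do not depend on the filtration
\cite[Sect.~2]{V91}. The sum of these lengths is $d(\Pi)$. If
$\DIM(\Pi)=n(\fg_\C)$, then
$\{0\}\ne\AV(V)\subset\overline{\Omin}\cap\fp_\C$.

\begin{lemma}
\label{lem:inj}
If the principal symbol of $u\in U(\fg_\C)$ does not vanish identically on
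$\AV(V)$, then $u$ acts injectively on $V$.
\end{lemma}

\begin{proof}
Any non-zero $v\in V$ generates $V$, so $\AV(V)$ is the zero set of the
symbols of the elements that annihilate $v$.
\end{proof}

\subsection{The $K$-types of minimal representations}

The $K$-module $\fp_\C$ is irreducible unless $\fg$ is of Hermitian type, in
which case it is a sum $\fp^+\oplus\fp^-$ of two inequivalent irreducible
modules. The following is due to Vogan \cite{V81}, Brylinski--Kostant
\cite{BK}, Gan--Savin \cite{GS} and others; the classification was completed
by Tamori \cite{Ta}.

\begin{fact}
\label{fact:min}
Let $\Pi$ be a minimal representation of $G$. Then $\Pi$ is unitarizable, and
\[
V=\bigoplus_{n\ge0}V_n ,
\]
where $V_n$ is the irreducible $K$-module of highest weight $\mu_0+n\beta$,
and $\beta$ is the highest weight of $\fp_\C$ or of one of $\fp^\pm$. The
possibilities for $\fg$ and $V_0$ are as follows.
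\begin{itemize}
\item $\fg$ is of Hermitian type. Then $V_0$ is a character, or
$\fg=\syp(r,\R)$ and $V$ is the odd part of a Weil representation.
\item $\fg=\so(p,q)$ with $p,q$ as in \eqref{eqn:list}, and
$\mu_0=(0,\dots,0)\boxtimes(\frac{p-q}2,0,\dots,0)$.
\item $\fg=\fe_{6(6)},\fe_{7(7)},\fe_{8(8)}$, and $V_0$ is trivial.
\item $\fg=\fg_{2(2)},\mathfrak f_{4(4)},\fe_{6(2)},\fe_{7(-5)},\fe_{8(-24)}$.
Then $\fk$ is the sum of $\su(2)$ and a simple ideal acting trivially on
$V_0$.
\end{itemize}
If $\fg$ is not of Hermitian type, then $\Pi$ is the only minimal
representation of $G$.
\end{fact}

We shall use three properties that are read off from this list.
\begin{enumerate}
\item[(M1)] $\mu_0$ is orthogonal to every root of $\fk_\C$ that is
orthogonal to $\beta$.
\item[(M2)] $\mu_0-\beta$ is not dominant.
\item[(M3)] If $\fg$ is not of Hermitian type, then $\beta$ takes the value
$1$ on some simple coroot of $\fk_\C$.
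\end{enumerate}
For (M3), note that $\fp_\C$ is a fundamental representation in the third
case, and has a fundamental representation as an outer tensor factor in the
second and fourth cases.

\section{Borel orbits on minimal $K_\C$-orbits}
\label{sec:geom}

Let $K_\C$ and $K'_\C$ be the complexifications of $K$ and $K'_0$, and let
$B\subset K_\C$ and $B'\subset K'_\C$ be Borel subgroups.

\subsection{Generalities: parabolic subalgebras with abelian nilradical}

For the next lemma, $K_\C$ may be any connected complex reductive group with
an involution $\sigma$, and $K'_\C$ is the identity component of the fixed
point group. Let $Y$ be a flag variety of $K_\C$. Assume that the stabilizer
$\fq$ of a point is the sum of the non-negative eigenspaces of $\ad h$, for a
semisimple $h\in\fk_\C$ such that $\ad h$ has eigenvalues in $\{0,\pm1\}$.

We use two standard facts \cite{Sp}: $K'_\C$ has finitely many orbits on $Y$,
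and every parabolic subalgebra contains a $\sigma$-stable Cartan subalgebra.
Conjugating $h$ by the stabilizer of the point, we may therefore assume that
$h$ lies in a $\sigma$-stable Cartan subalgebra of $\fq$. Put
\[
z:=h+\sigma h\in\fk'_\C .
\]

\begin{lemma}
\label{lem:borel}
There is a Borel subalgebra $\fb'$ of $\fk'_\C$ such that $z\in\fb'$ and
$\fb'+(\fq\cap\fk'_\C)=\fk'_\C$. In particular, $B'$ has an open orbit on
$Y$.
\end{lemma}

The last assertion is known \cite[Cor.~15]{K05}; see also \cite{Li} for
products of two flag varieties. We give a proof because we need the
additional information $z\in\fb'$.

\begin{proof}
Let $\fk_{i,j}$ be the joint eigenspaces of $(\ad h,\ad\sigma h)$, so that
$\sigma\fk_{i,j}=\fk_{j,i}$. Decompose $\fk'_\C=\fn^-+\fm+\fn^+$ according to
the sign of the eigenvalues of $\ad z$. Since $i+j>0$ implies $i\ge0$, we
have $\fn^+\subset\fq$. The Levi subalgebra
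\[
\fm=\fk_{0,0}^\sigma+(\fk_{1,-1}+\fk_{-1,1})^\sigma
\]
carries the involution $\exp(\pi\sqrt{-1}\ad h)$, whose fixed subalgebra is
$\fk_{0,0}^\sigma\subset\fq$. By the Iwasawa decomposition, there is a Borel
subalgebra $\fb_\fm$ of $\fm$ with $\fb_\fm+\fk_{0,0}^\sigma=\fm$. It
contains the central element $z$, and $\fb':=\fb_\fm+\fn^-$ has the required
properties. For the last assertion, take a point of the open $K'_\C$-orbit.
\end{proof}

Applying the lemma to $K_\C\times K_\C$ with the involution that exchanges
the factors, we see that $B$ has an open orbit on the product of two such
flag varieties.

\subsection{Minimal orbits in $\fp_\C$}

We return to our setting, and assume $\Omin\cap\fp_\C\ne\emptyset$. This set
is a finite union of conical $K_\C$-orbits, all of the same dimension
\cite{KR}. Their images in $\mathbb P(\fp_\C)$ are therefore closed. Thus
$\Omin\cap\fp_\C$ is the orbit of highest weight vectors in $\fp_\C$ or, in
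the Hermitian case, the union of the two complex conjugate orbits of highest
weight vectors in $\fp^\pm$. Let $O$ be one of these orbits. Then
$\overline O=O\cup\{0\}$. Put $Y:=O/\C^\times$.

Any $X\in O$ belongs to an $\mathfrak{sl}_2$-triple $(X,h,X^-)$ with
$h\in\fk_\C$ and $X^-\in\fp_\C$. The eigenvalues of $\ad h$ on $\fg_\C$ lie
in $\{0,\pm1,\pm2\}$, and the eigenspaces for $2$ and $-2$ are $\C X$ and
$\C X^-$. Hence the eigenvalues on $\fk_\C$ lie in $\{0,\pm1\}$. The
non-negative eigenspaces in $\fk_\C$ stabilize $\C X$, and a non-zero vector
of eigenvalue $-1$ does not kill $X$. So Lemma~\ref{lem:borel} applies to
$Y$. The grading also shows that
\begin{equation}
\label{eqn:quad}
[X,[X,W]]=c_0\langle X,W\rangle X\qquad(X\in O,\ W\in\fg_\C)
\end{equation}
with a constant $c_0\ne0$.

Since $\langle X,X\rangle=0$ on $O$, the symbol of $C'$ restricts to
\[
\varphi(X):=\tfrac12\langle X,\sigma X\rangle\qquad(X\in O).
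\]
Let $\fp^{\fk'}$ be the centralizer of $\fk'$ in $\fp$. For
$0\ne Z\in\fp^{\fk'}$, the symbol $\ell:=\langle Z,\cdot\rangle$ does not
vanish identically on $O$, because $Z$ is real and $O$ spans $\fp_\C$ or
$\fp^\pm$.

\begin{theorem}
\label{thm:cases}
Exactly one of the following cases occurs, and it does not depend on the
choice of $O$.
\begin{enumerate}
\item[\rm(I)] $\varphi=0$, $\fp^{\fk'}=0$, and $\C(O)^{B'}=\C$.
\item[\rm(II)] $\varphi\ne0$, $\fp^{\fk'}=0$, and $\C(O)^{B'}=\C(\varphi)$.
\item[\rm(III)] $\fp^{\fk'}$ contains a non-zero central element $Z$ of
$\fg'$, and $\C(O)^{B'}=\C(\ell)$.
\item[\rm(IV)] $\fg$ is not of Hermitian type, $\fp^{\fk'}=\R Z$ with
$0\ne Z\in\fp''$, and $\C(O)^{B'}=\C(\ell)$.
\end{enumerate}
In Cases {\rm(III)} and {\rm(IV)}, $\varphi$ is a non-zero multiple of
$\ell^2$. In all cases, $K'_\C$ acts transitively on
$\{[X]\in Y:\varphi(X)\ne0\}$ if this set is non-empty.
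\end{theorem}

Thus $\varepsilon(G,G'_0)=2$ precisely in Case (IV). The separation of Case
(I) from the others is parallel to the criterion of Kobayashi--Oshima
\cite{KO15} for discrete decomposability.

\begin{proof}
Let $X\in O$, and choose $h$ in a $\sigma$-stable Cartan subalgebra of the
stabilizer $\fq$ of $\C X$, as before. The weight of $X$ is proportional to
$\langle h,\cdot\rangle$, and $\sigma X$ is a weight vector too. If
$\varphi(X)\ne0$, their weights are opposite, so $z=0$. Conversely, if $z=0$,
then $\sigma X\in\C X^-$, and so $\varphi(X)\ne0$. When $z=0$, the parabolic
subalgebras $\fq$ and $\sigma\fq$ are opposite, and $\fk'_\C+\fq=\fk_\C$.
This proves the last assertion.

Suppose $\varphi=0$ on $O$, and take $[X]$ in the open $K'_\C$-orbit. Then
$z\ne0$, and $\ad z$ is semisimple with integer eigenvalues on $\fg_\C$.
Hence $2\langle h,z\rangle=\langle z,z\rangle>0$, and $[z,X]$ is a non-zero
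multiple of $X$. By Lemma~\ref{lem:borel}, $B'$ has an open orbit on $O$
itself. So $\C(O)^{B'}=\C$, which forces $\fp^{\fk'}=0$. This is Case (I).

Suppose $\varphi\ne0$. Every element of $\C(O)^{B'}$ is a quotient of two
$B'$-eigenfunctions in $\C[\overline O]$ of the same weight. Taking their
homogeneous components, we see that this field is generated by homogeneous
elements. Those of degree $0$ are constant by Lemma~\ref{lem:borel}. Hence
$\C(O)^{B'}=\C(f)$ with $f$ homogeneous of degree $1$ or $2$, and we may take
$\varphi=f^2$ or $\varphi=f$ accordingly. If the degree is $1$, then $f$ is
regular on the smooth variety $O$. By the Borel--Weil theorem it is a linear
form on the span of $O$. Being $B'$-invariant, it is $K'_\C$-invariant, and
so $\fp^{\fk'}\ne0$. Conversely, if $\fp^{\fk'}\ne0$, we may take $f=\ell$.

It remains to distinguish (III) and (IV). If $Z\in\fp^{\fk'}\cap\fp'$, then
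$[Z,\fp']\subset\fk'$ is orthogonal to $\fk'$, so $Z$ is central in $\fg'$.
If $\fg$ is not of Hermitian type, then $O$ spans $\fp_\C$, so
$\dim\fp^{\fk'}\le1$, and $\fp^{\fk'}$ lies in $\fp'$ or in $\fp''$. If $\fg$
is of Hermitian type, let $J$ span the center of $\fk$. Since $\ad J$ is
invertible on $\fp$, the condition $\fp^{\fk'}\ne0$ forces $\sigma J=-J$.
Then $\ad J$ preserves $\fp^{\fk'}$ and exchanges $\fp'$ and $\fp''$, so
$\fp^{\fk'}\cap\fp'\ne0$.

Finally, complex conjugation shows that the vanishing of $\varphi$ does not
depend on the choice of $O$.
\end{proof}

For a locally finite $K'_\C$-module $M$, let $M^{(\tau)}$ denote the space of
$B'$-eigenvectors of weight $\tau$. The functor $M\mapsto M^{(\tau)}$ is
exact.

\begin{lemma}
\label{lem:rank}
Let $M$ be a finitely generated graded torsion-free $\C[\overline O]$-module
of rank $r$ with a compatible action of $K_\C$. In Case {\rm(I)},
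$\dim M^{(\tau)}\le r$. In the other cases, write $\C(O)^{B'}=\C(f)$ as
above and put $j:=\deg f$. Then any $j$ consecutive graded pieces of
$M^{(\tau)}$ have total dimension at most $r$.
\end{lemma}

\begin{proof}
Take a shortest linear relation over $\C(O)$ among given elements of
$M^{(\tau)}$, with one coefficient equal to $1$. Applying $B'$, we see that
all its coefficients are $B'$-invariant. So at most $r$ elements of
$M^{(\tau)}$ can be independent over $\C(O)^{B'}$. This settles Case (I). In
the other cases, a relation over $\C[f]$ among homogeneous elements can be
taken homogeneous. If their degrees lie among $j$ consecutive integers, it
reduces to a relation over $\C$.
\end{proof}

\section{Proof of Theorems in Section \ref{sec:intro}}
\label{sec:proof}

Restriction to the dense subspace $V$ embeds $\Hom_{G'}(\Pi|_{G'},\pi)$ into
the space of $(\fg',K')$-homomorphisms from $V$ to the Harish-Chandra module
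of $\pi$, which we also denote by $\pi$. By Schur's lemma, $m$ linearly
independent homomorphisms give a surjection $V\to\pi^{\oplus m}$, and hence
surjections
\begin{equation}
\label{eqn:surj}
V^{(\tau)}\longrightarrow(\pi^{(\tau)})^{\oplus m}
\end{equation}
for all $\tau$. The same applies to tensor products.

\subsection{Proof of Theorem \ref{thm:bound}}

We may assume that $G'$ is connected. Indeed, $\pi$ has an irreducible
quotient $\pi_0$ as a $(\fg',K'_0)$-module. Composition with $\pi\to\pi_0$
is injective on $\Hom_{\fg',K'}(V,\pi)$, because every non-zero element of
this space is surjective.

Put $d=d(\Pi)$. The module $\gr V$ has a finite filtration by graded
$K$-stable submodules in which each quotient is annihilated by the ideal of
one of the varieties $\overline O$. The torsion submodule of such a quotient
is supported at $0$. Hence, after refinement, each quotient is either
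finite-dimensional or torsion-free over some $\C[\overline O]$. The ranks of
the torsion-free quotients add up to $d$.

Suppose we have \eqref{eqn:surj} with $\pi^{(\tau)}\ne0$.

In Case (I), Lemma~\ref{lem:rank} gives $\dim V^{(\nu)}\le d$ for all but
finitely many weights $\nu$. Choose a $B'$-eigenvector $E\in\fp_\C$ whose
symbol does not vanish on $\AV(V)$. Its weight $\gamma$ is non-zero because
$\fp^{\fk'}=0$. By Lemma~\ref{lem:inj}, $E^k$ embeds $V^{(\tau)}$ into
$V^{(\tau+k\gamma)}$. Taking $k$ large, we get $m\le\dim V^{(\tau)}\le d$.

In the other cases, Lemma~\ref{lem:rank} gives
\begin{equation}
\label{eqn:upper}
\dim(F_nV)^{(\tau)}\le \frac{dn}{j}+O(1).
\end{equation}
Put $D:=Z$ in Case (III), and $D:=C'$ in Cases (II) and (IV). Then $D$ is
central in $U(\fg'_\C)$, and acts on $\pi$ by a scalar $\lambda$. By
\eqref{eqn:surj}, there are $w_1,\dots,w_m\in V^{(\tau)}$ which are linearly
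independent modulo $(D-\lambda)V^{(\tau)}$. They are independent over
$\C[D]$: since $D-\lambda$ is injective by Lemma~\ref{lem:inj}, any
non-trivial relation could be divided by $D-\lambda$ until it remained
non-trivial modulo $D-\lambda$. If $e$ is the order of $D$, the vectors
$D^aw_i$ show that
\[
\dim(F_nV)^{(\tau)}\ge\frac{mn}{e}-O(1).
\]
Comparing with \eqref{eqn:upper}, we obtain $m\le(e/j)d$. The pair $(e,j)$ is
$(2,2)$, $(1,1)$ and $(2,1)$ in Cases (II), (III) and (IV), respectively.
\qed

\subsection{The graded module of a minimal representation}

From now on $\Pi$ is minimal. Let $E_\beta\in\fp_\C$ be a highest weight
vector of weight $\beta$. Let $O$ be the orbit whose span is dual to the
$K$-module generated by $E_\beta$.

\begin{proposition}
\label{prop:gr}
The subspaces $F_nV:=\bigoplus_{i\le n}V_i$ form a good filtration, and there
is a $K_\C$-equivariant line bundle $\cL$ on $Y$ such that
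\[
\gr V\simeq\bigoplus_{n\in\Z}\Gamma(Y,\cL(n))
\]
as graded $K$-equivariant $S(\fp_\C)$-modules. In particular, $\gr V$ is
torsion-free over $\C[\overline O]$, $d(\Pi)=1$, and each $V_n$ is
multiplicity-free under $K'_0$.
\end{proposition}

\begin{proof}
A highest weight in $\fp_\C\otimes V_n$ differs from that of $V_n$ by a
weight of $\fp_\C$. Hence $\fp_\C V_n\subset V_{n-1}+V_n+V_{n+1}$. In the
Hermitian case, the summand of $\fp_\C$ not containing $E_\beta$ lowers $n$
and kills $V_0$. So in all cases $\AV(V)=\overline O$, and $E_\beta$ acts
injectively by Lemma~\ref{lem:inj}. It maps a highest weight vector of $V_n$
to one of $V_{n+1}$. Thus the multiplication $\fp_\C\otimes V_n\to V_{n+1}$
in $\gr V$ is a non-zero multiple of the Cartan projection.

By (M1), $\mu_0$ defines a line bundle $\cL$ on $Y$. By the Borel--Weil
theorem and (M2), $\Gamma(Y,\cL(n))$ is isomorphic to $V_n$ for $n\ge0$, and
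is zero for $n<0$. Multiplication of sections is also a non-zero multiple of
the Cartan projection, so the two modules are isomorphic after rescaling each
degree. The last assertion holds because $B'$ has an open orbit on $Y$.
\end{proof}

Theorem~\ref{thm:bound} and Remark~\ref{rem:unitary} now prove
Theorem~\ref{thm:min} in Cases (I)--(III). We return to Case (IV) in
Sections~\ref{subsec:two} and~\ref{subsec:disc}.

\subsection{Proof of Theorem \ref{thm:tensor}}

Let $M$ be the tensor product of the $(\fg,K)$-modules of $\Pi_1$ and
$\Pi_2$, filtered by total degree. With the obvious notation,
\begin{equation}
\label{eqn:grM}
\gr M=\bigoplus_{(n_1,n_2)\in\Z^2}
\Gamma\bigl(Y_1\times Y_2,\ \cL_1(n_1)\boxtimes\cL_2(n_2)\bigr).
\end{equation}
In this subsection the superscript $(\tau)$ refers to $B$. Since $B$ has an
open orbit on $Y_1\times Y_2$, a rational $B$-eigensection is determined up
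to a scalar by its bidegree and its weight. The Casimir element $C_\fg$ acts
on $M$ with symbol $2\psi$, where
\[
\psi(X_1,X_2):=\langle X_1,X_2\rangle\qquad(X_i\in O_i).
\]
Suppose that $M$ surjects onto $\pi^{\oplus m}$, and that $C_\fg$ acts on
$\pi$ by $\lambda$. We must show $m\le1$.

First let $O_1\ne O_2$. Then $\fg$ is of Hermitian type and $\psi\ne0$. The
action of the center of $\fk$ shows that $\tau$ determines $n_1-n_2$. Hence
$(\gr M)^{(\tau)}$ is cyclic over $\C[\psi]$, and $M^{(\tau)}$ is cyclic over
$\C[C_\fg]$. Therefore $m\le1$.

Now let $O_1=O_2=O$. The element $E_\beta$ acts on $M$ with symbol $x+y$,
where $x:=\langle E_\beta,X_1\rangle$ and $y:=\langle E_\beta,X_2\rangle$.
Choose $\tau$ with $\pi^{(\tau)}\ne0$ and $\pi^{(\tau-\beta)}=0$. This is
possible because $\tau-k\beta$ is not dominant for large $k$. We claim that
\[
R:=\bigoplus_{k\in\Z}(\gr M)^{(\tau+k\beta)}
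\]
is generated over $\C[x,y,\psi]$ by one element, homogeneous for
$(n_1,n_2,k)$. We may assume $R\neq0$.

The degrees $(n_1,n_2,k)$ of $x$, $y$ and $\psi$ are $(1,0,1)$, $(0,1,1)$ and
$(1,1,0)$. Suppose that $\fg$ is not of Hermitian type, so that $\psi\ne0$.
The divisors of $x$, $y$, $\psi$ on $Y\times Y$ are non-zero, and no two have
a common component. Indeed, the components of the first two are pulled back
from different factors, while those of the third are $K_\C$-stable. By (M3),
$\mathcal O_Y(1)$ is not a square, so the divisor of $x$ has a component of
odd multiplicity.

Let $s_0$ and $s$ be non-zero homogeneous elements of $R$ whose degrees
differ by $(n_1,n_2,k)$. Up to a scalar,
\[
(s/s_0)^2=x^{\,n_1-n_2+k}\;y^{\,n_2-n_1+k}\;\psi^{\,n_1+n_2-k}.
\]
The component of odd multiplicity shows that the first exponent is even.
Then so are the other two. Thus $s=s_0x^ay^b\psi^c$ up to a scalar, with
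$a,b,c\in\Z$. By \eqref{eqn:grM}, such a product belongs to $R$ if and only
if it has no poles. As the three divisors have no common component, this
condition has the form $a\ge a_0$, $b\ge b_0$, $c\ge c_0'$. Hence
$s_0x^{a_0}y^{b_0}\psi^{c_0'}$ generates $R$.

If $\fg$ is of Hermitian type, then $\psi=0$, and the center of $\fk$ forces
$k=n_1+n_2$ for the difference of two degrees. So $s=s_0x^{n_1}y^{n_2}$ up to
a scalar, and the same argument with two divisors proves the claim.

By the claim, $R/(x+y,\psi)R$ is cyclic over $\C[x]$. It therefore has
dimension at most one for each $k$. Lifting this to the filtered module, we
get
\[
\dim\ M^{(\tau)}\big/\bigl(E_\beta M^{(\tau-\beta)}+(C_\fg-\lambda)M^{(\tau)}\bigr)\le1 .
\]
By the choice of $\tau$, the surjection
$M^{(\tau)}\to(\pi^{(\tau)})^{\oplus m}$ factors through this quotient. Hence
$m\le1$. The inequality $m(\Pi_1\otimes\Pi_2)\ge1$ was noted in
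Remark~\ref{rem:unitary}.
\qed

\subsection{Non-compactly causal pairs: multiplicity two}
\label{subsec:two}

Assume $\varepsilon(G,G')=2$. We are in Case (IV), and $K'$ fixes $Z$. We
shall construct two independent operators $\Pi\to\pi_\lambda$ for all but
countably many $\lambda\in\C$.

For an irreducible $K'$-module $\tau$ and a $K'$-module $W$, put
$W[\tau]:=\Hom_{K'}(\tau,W)$. By Proposition~\ref{prop:gr},
$\dim V_n[\tau]\le1$, and multiplication by $\ell$ embeds $V_n[\tau]$ into
$V_{n+1}[\tau]$. So if $V[\tau]\ne0$, it has a basis $(v_n)_{n\ge n_0}$ with
$v_n\in V_n[\tau]$, and it is free of rank one over $\C[Z]$.

By the uniqueness in Fact~\ref{fact:min}, $\Pi\circ\sigma\simeq\Pi$. Let
$\Sigma$ be an intertwining operator on $V$ with $\Sigma^2=1$. It commutes
with $(\fg',K')$ and anticommutes with $Z$. It also commutes with $C_\fk$,
whose eigenvalue on $V_n$ is strictly increasing in $n$, and hence it
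preserves each $V_n$. Therefore $\Sigma$ acts on the $v_n$ by alternating
signs. Let $V=V^+\oplus V^-$ be the eigenspace decomposition. Since the
symbol of $C'$ is a non-zero multiple of $\ell^2$,
\begin{equation}
\label{eqn:free}
\text{$V^+[\tau]$ and $V^-[\tau]$ are free of rank one over $\C[C']$.}
\end{equation}
For the rest of this subsection, fix an irreducible $K'$-submodule $\tau$ of
$V_0$.

\begin{lemma}
\label{lem:gen}
For $\lambda$ outside a countable subset of $\C$, the $(\fg',K')$-module
$V/(C'-\lambda)V$ is generated by its $\tau$-isotypic component.
\end{lemma}

\begin{proof}
The subspace $[Z,\fp'']\subset\fk'$ is orthogonal to $\fk'$, so it is zero.
Write $X\in O$ as $X'+X''$ with $X'\in\fp'_\C$ and $X''\in\fp''_\C$. The
$\fp''_\C$-component of \eqref{eqn:quad} with $W=Z$ reads
\[
c_0\,\ell(X)\,X''=[X',[X',Z]].
\]
Hence the coordinate ring of the affine variety $O_\ell:=\{X\in O:
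\ell(X)\ne0\}$ is generated by $\fp'_\C$ and $\ell^{\pm1}$. By
Theorem~\ref{thm:cases}, the image of $O_\ell$ in $Y$ is a single
$K'_\C$-orbit. So the sections in $\tau\subset\Gamma(Y,\cL)$ have no common
zero on $O_\ell$, and they generate the sections of $\cL$ over $O_\ell$.
Thus, for every $s\in\gr V$,
\[
\ell^as\in S(\fp'_\C)\,\C[\ell]\,\tau\qquad\text{for all large $a$.}
\]
Let $V'$ be the $\fg'$-submodule generated by the $\tau$-isotypic component
of $V$. Then $\gr V'$ contains the right-hand side. Hence $(V/V')[\tau']$ is
finite-dimensional for every $K'$-type $\tau'$, and $C'$ has only countably
many eigenvalues on $V/V'$. For any other $\lambda$, we have
$V=V'+(C'-\lambda)V$.
\end{proof}

Let $\lambda$ be as in the lemma. By \eqref{eqn:free}, each of the modules
$V^\pm/(C'-\lambda)V^\pm$ contains $\tau$ once, and is generated by it. It
therefore has a unique irreducible quotient $\pi_\lambda^\pm$, and this
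quotient contains $\tau$.

\begin{lemma}
\label{lem:iso}
$\pi_\lambda^+\simeq\pi_\lambda^-$.
\end{lemma}

\begin{proof}
An element $\sum u_i\otimes A_i$ of $(U(\fg_\C)\otimes\End\tau)^{K'}$ acts on
$V[\tau]$ by $v\mapsto\sum u_i\circ v\circ A_i$. Let
$\mathcal A\subset\End V[\tau]$ be the algebra of these operators, and
$\mathcal A'$ the subalgebra of those with $u_i\in U(\fg'_\C)$. An
irreducible $(\fg',K')$-module containing $\tau$ is determined by the action
of $(U(\fg'_\C)\otimes\End\tau)^{K'}$ on its $\tau$-multiplicity space. This
is a standard consequence of the projectivity of
$U(\fg'_\C)\otimes_{U(\fk'_\C)}\tau$; compare \cite[Sect.~3.5]{Wa}. So it
suffices to show that every $a\in\mathcal A'$ is a polynomial in $C'$.

Since $a$ commutes with $\Sigma$ and $C'$, it acts on $V^\pm[\tau]$ by
polynomials $P_\pm(C')$. Subtracting $P_-(C')$, we may assume $\Sigma a=a$.
Let $L_Z$ and $R_Z$ be left and right multiplication by $Z$ on
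$\End V[\tau]$. The operator $L_Z-R_Z$ is locally finite on $\mathcal A$,
because $\ad Z$ is locally finite on $U(\fg_\C)$. As $\Sigma$ anticommutes
with $Z$,
\[
(L_Z-R_Z)^ia=(L_Z-R_Z)^i(\Sigma a)=(-1)^i\,\Sigma\,(L_Z+R_Z)^ia .
\]
So $a$ is a finite vector for both of the commuting operators $L_Z\pm R_Z$,
and hence for $L_Z$. This means that $P(Z)a=0$ for some non-zero polynomial
$P$. Since $V[\tau]$ is free over $\C[Z]$, we get $a=0$.
\end{proof}

Continuity will follow from the next estimate. We take the basis
$(v_n)_{n\ge0}$ of $V[\tau]$ to be orthonormal for the unitary structure. The
proof rests on commutation relations of the type familiar from the Hahn
algebra.

\begin{lemma}
\label{lem:growth}
Let $\lambda\in\C$. If $\xi$ is a linear form on $V[\tau]$ with
$\xi\circ C'=\lambda\xi$, then $\xi(v_n)$ grows at most polynomially in $n$.
\end{lemma}

\begin{proof}
Put $\fl:=\fk'+\fp''$ and $\fs:=\fk''+\fp'$. Then $Z$ is central in $\fl$.
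The eigenspaces $\fs_a$ of $\ad Z$ in $\fs$ satisfy $[\fs_a,\fs_b]=0$ unless
$a+b=0$, so $\fs_a+\fs_{-a}+[\fs_a,\fs_{-a}]$ is an ideal of $\fg$. Hence we
may scale $Z$ so that $\fs=\fs_1+\fs_{-1}$. For dual bases $(X_i)$, $(X^i)$
of $\fs$, we have $C'-C_\fk=\sum X_i\,\sigma(X^i)$. If the $X_i$ are
eigenvectors of $\ad Z$, each term has eigenvalue $\pm2$, because $\sigma$
exchanges $\fs_1$ and $\fs_{-1}$. Thus
\begin{equation}
\label{eqn:hahn}
[Z,[Z,C'-C_\fk]]=4(C'-C_\fk).
\end{equation}

We now compute on $V[\tau]$, writing $c_1,c_2,\dots$ for constants. Scale the
invariant form so that $\langle\beta,\beta\rangle=1$. Then $C_\fk=N^2+c_1$,
where $Nv_n=(n+t)v_n$ for some real number $t$. The operator $Z$ is
skew-Hermitian and anticommutes with $\Sigma$. After changing the phases of
the $v_n$,
\[
Zv_n=\alpha_nv_{n+1}-\alpha_{n-1}v_{n-1},\qquad
\alpha_n>0\ \ (n\ge0),\quad\alpha_{-1}=0 .
\]
The operator $C_\fl$ commutes with $Z$ and $\Sigma$, and raises the degree by
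at most two. Since $V[\tau]=\C[Z]v_0$, it equals $\kappa Z^2+c_2$ for some
$\kappa$. In the identity $C_\fg=C_\fk+C'+C_\fl-2C_{\fk'}$, both $C_\fg$ and
$C_{\fk'}$ act by scalars. Therefore
\[
C'=-N^2-\kappa Z^2+c_3 ,
\]
and \eqref{eqn:hahn} becomes
\[
[Z,[Z,N^2]]=4N^2+2\kappa Z^2+c_4 .
\]
Apply this to $v_n$, and put $u=n+t$. The coefficient of $v_{n+2}$ gives
$\kappa=1$. The coefficient of $v_n$ then gives
\[
(u+1)\alpha_n^2-(u-1)\alpha_{n-1}^2=u^2+c_4/4 .
\]
Multiplying by $u$ and summing over $n$, we find
$u(u+1)\alpha_n^2=\frac14u^2(u+1)^2+O(n^2)$. Hence
$\alpha_n=\frac12(u+\frac12)+O(1/n)$. It follows that
\[
C'v_n=-a_nv_{n+2}+b_nv_n-a_{n-2}v_{n-2},
\]
where
\begin{align*}
a_n&=\alpha_n\alpha_{n+1}=\tfrac14(u+1)^2+O(1),\\
b_n&=\alpha_n^2+\alpha_{n-1}^2-u^2+c_3=-\tfrac12u^2+O(1)
=-a_n-a_{n-2}+O(1).
\end{align*}
Put $\xi_n:=\xi(v_n)$ and $\eta_n:=a_{n-2}(\xi_n+\xi_{n-2})$. The eigenvalue
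equation says that $\eta_{n+2}+\eta_n=O(1)\,\xi_n$. Consequently
\[
|\eta_{n+2}|\le|\eta_n|+c_5|\xi_n|,\qquad
|\xi_{n+2}|\le|\xi_n|+c_5\,n^{-2}|\eta_{n+2}| .
\]
So $w_n:=|\xi_n|+|\eta_n|/n$ satisfies $w_{n+2}\le(1+c_6/n)w_n$, and it grows
at most polynomially.
\end{proof}

\begin{proposition}
\label{prop:two}
For $\lambda$ as in Lemma~\ref{lem:gen}, there is $\pi_\lambda\in\Irr(G')$ on
which $C'$ acts by $\lambda$, such that
$\dim\Hom_{G'}(\Pi|_{G'},\pi_\lambda)=2$.
\end{proposition}

\begin{proof}
Fix a sign, and let $T^\pm\colon V\to V^\pm\to\pi_\lambda^\pm$ be the
quotient map. Compose it with a non-zero linear form on $\pi_\lambda^\pm$
that vanishes on all $K'$-types other than $\tau$, and call the result $\Xi$.
By Lemma~\ref{lem:growth}, the norm of $\Xi|_{V_n}$ grows at most
polynomially. The $V_n$-components of a smooth vector decrease rapidly, so
$\Xi$ extends continuously to $\Pi$. Put
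\[
\mathcal N:=\{v\in\Pi:\Xi(gv)=0\text{ for all }g\in G'\}.
\]
For $v\in V$, the function $g\mapsto\Xi(gv)$ on $G'$ is $K'$-finite and is an
eigenfunction of $C'$. It is therefore real analytic. Since $G'=K'G'_0$, it
follows that $\mathcal N\cap V$ is the largest $(\fg',K')$-submodule of $V$
on which $\Xi$ vanishes. This submodule is $\ker T^\pm$.

Thus $\Pi/\mathcal N$ is a smooth Fr\'echet representation of $G'$ of
moderate growth which contains $\pi_\lambda^\pm$ as a dense subspace. As
$\pi_\lambda^\pm$ is admissible, it is the whole space of $K'$-finite
vectors. By Lemma~\ref{lem:iso} and the Casselman--Wallach theorem
\cite[Chap.~11]{Wa}, the two signs give the same $\pi_\lambda\in\Irr(G')$.
The two continuous operators $\Pi\to\pi_\lambda$ are independent, because
$T^\pm$ is non-zero on $V^\pm$ and zero on $V^\mp$. Theorem~\ref{thm:bound}
gives the opposite inequality.
\end{proof}

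\subsection{Subgroups that reverse the causal structure}
\label{subsec:disc}

One case of Theorem~\ref{thm:min} remains: $\varepsilon(G,G'_0)=2$ but
$\varepsilon(G,G')=1$. Then $(\fg,\fg')$ is in the list \eqref{eqn:list}, and
there is $k\in K'$ with $\Ad(k)Z=-Z$. Multiplying $k$ by an element of
$K'_0$, we may assume that it normalizes $B'$. It then permutes the highest
weights of $K'_0$.

As above, each non-zero $V^{(\tau)}$ has a basis $(v_n)_{n\ge n_0(\tau)}$
with $v_n\in V_n$. For any $\lambda$, the first two of these vectors give a
basis of $V^{(\tau)}/(C'-\lambda)V^{(\tau)}$.

Suppose that $V$ surjects onto $\pi^{\oplus2}$, and let $\pi^{(\tau)}\ne0$.
By \eqref{eqn:surj}, $\dim\pi^{(\tau)}=1$, and $v_{n_0},v_{n_0+1}$ map to a
basis of $(\pi^{(\tau)})^{\oplus2}$. If $k\tau=\tau$, then $k$ acts on this
space by a scalar. But $k$ acts on $v_{n_0}$ and $v_{n_0+1}$ by opposite
scalars, since $k\ell=-\ell$. Hence
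\begin{equation}
\label{eqn:moved}
k\tau\ne\tau\qquad\text{whenever $\pi^{(\tau)}\ne0$.}
\end{equation}
We derive a contradiction for each pair in \eqref{eqn:list}.

For $\fg=\fe_{7(7)}$, the algebra $\fk'=\syp(4)$ has no outer automorphism.
For $(\so(n,n),\so(n,\C))$, the algebra $\fk'$ is a diagonal in
$\fk=\so(n)\oplus\so(n)$, and $k$ acts on it by an inner automorphism because
$K$ is connected. In both cases $k$ fixes every $\tau$.

For $\fg=\fe_{6(6)}$, we have $\fk=\syp(4)$ and
$\fk'=\syp(2)\oplus\syp(2)$. The variety $Y$ is the Lagrangian Grassmannian
of $\C^4\oplus\C^4$, and $\cL$ is trivial. The open $K'_\C$-orbit consists of
the graphs of anti-symplectic maps, and is isomorphic to the group manifold
$Sp(2,\C)$. Division by $\ell^n$ embeds $V_n$ into its coordinate ring. So
every $K'_0$-type of $V$ has the form $\rho\boxtimes\rho$, and is fixed by
$k$.

For the first pair in \eqref{eqn:list}, put $\delta=(p-q)/2$. The element $k$
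acts on $\fk'=\so(p-1)\oplus\so(q-1)$ through $O(p-1)\times O(q-1)$. The
$K'_0$-types of $V_n$ have highest weights
$(a,0,\dots,0)\boxtimes(b,0,\dots,0)$, which we abbreviate to $(a,b)$. These
are fixed by $k$, unless $q=3$ and $k$ acts by $(a,b)\mapsto(a,-b)$.

In this last case, the weights in $V_n$ are given by $0\le a\le n$,
$b\in\delta+\Z$ and $|b|\le n+\delta$. Hence
$n_0(a,b)=\max(a,|b|-\delta)$. Let $E\in\so(1,2)_\C\cap\fp_\C$ be the element
that raises $b$ by one. It gives maps
\[
E\colon V^{(a,b-1)}\longrightarrow V^{(a,b)},
\]
and $Ev_n$ has a non-zero component in $V_{n+1}$ by
Proposition~\ref{prop:gr}. For $b\ge\frac12$, we have
$n_0(a,b-1)\le n_0(a,b)$, so the cokernel of this map has dimension at most
one. By \eqref{eqn:surj}, if $\pi^{(a,b)}\ne0$ with $b\ge\frac12$, then
$\pi^{(a,b-1)}\ne0$.

The set of highest weights of $\pi$ is stable under $b\mapsto-b$, and
contains none with $b=0$ by \eqref{eqn:moved}. It therefore contains some
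$\tau=(a,\frac12)$. The operator $Ek$ preserves $V^{(\tau)}$, and acts on
$(\pi^{(\tau)})^{\oplus2}$ by a scalar. On the other hand, it sends $v_{n_0}$
to a combination of $v_{n_0}$ and $v_{n_0+1}$ in which the coefficient of
$v_{n_0+1}$ is non-zero. This is a contradiction.

Hence $m(\Pi|_{G'})\le1$ in the remaining case. Together with
Remark~\ref{rem:unitary} and Proposition~\ref{prop:two}, this completes the
proof of Theorem~\ref{thm:min}.
\qed

\end{document}
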